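\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\xref}[1]{\textup{\ref{#1}}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{theorem}
\newtheorem{mtheorem}[theorem]{}
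\newtheorem{stheorem}[equation]{}
\theoremstyle{definition}
\newtheorem{say}[theorem]{}

\title[The Gelfand--Kirillov conjecture for symplectic singularities]
{On the Gelfand--Kirillov conjecture\\ for symplectic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Gelfand--Kirillov conjecture for the universal quantization of an
arbitrary conical symplectic singularity. We prove that it fails, even stably,
unless the Namikawa--Weyl group is a product of symmetric groups.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a \textit{conical symplectic singularity} over $\CC$. This is an affine
variety with symplectic singularities \cite{Be} whose coordinate ring is positively
graded, the Poisson bracket being homogeneous of negative degree.
Namikawa \cite{Na2} attached to $X$ a vector space $\hh$, a Weyl group $W$ acting
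on it, and a universal Poisson deformation $\cX\to\hh/W$.
Losev \cite{Lo} constructed the \textit{universal quantization} $\cA$, a filtered
algebra over $\CC[\hh]^W$ with $\gr\cA=\CC[\cX]$ (see also \cite{ACET}).
If $X$ is the nilpotent cone of a semisimple Lie algebra $\mathfrak g$, then
$\cX=\mathfrak g^*$ and $\cA=U(\mathfrak g)$.

A \textit{Weyl skew field} is the skew field of fractions of a Weyl algebra
$\mathbf A_N(K)$ over a field $K\supset\CC$. We say that $\cA$ is \textit{Weyl} if
$\Frac\cA$ is isomorphic to such a skew field over $\CC$, and \textit{stably Weyl}
if $\cA\otimes\mathbf A_m(\CC)$ is Weyl for some $m$.
Gelfand and Kirillov \cite{GK} conjectured that enveloping algebras of algebraic
Lie algebras are Weyl. The same question arises for every conical symplectic
singularity.

The answer is known for some families. It is positive for $U(\mathfrak{sl}_n)$
\cite{GK} and for finite $W$-algebras of type $A$ \cite{FMO}.
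After the non-reductive counterexamples of \cite{AOV}, Premet \cite{Pr} disproved the
conjecture for simple Lie algebras outside types $A$, $C$ and $G_2$. He reduced
modulo $p$ and used the non-rationality of the generic adjoint orbit \cite{CKPR}.
The recent preprint \cite{GK26} treats all reductive Lie algebras with a factor
not of type $A$. These arguments use the Lie algebra itself.
We show that the obstruction depends only on the singularities of $X$ in
codimension two.

\begin{mtheorem}{\bf Theorem.}\label{main}
Let $X$ be any conical symplectic singularity. If its Namikawa--Weyl group $W$ has an
irreducible factor which is not of type $A$, then its universal quantization $\cA$
is not stably Weyl.
\end{mtheorem}

This will be deduced from a statement about Poisson fields. \textit{Rational Darboux
coordinates} on a Poisson variety over $K$ are generators
$p_1,\dots,p_n,q_1,\dots,q_n$ of its function field with
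$\{p_i,q_j\}=\delta_{ij}$ and $\{p_i,p_j\}=\{q_i,q_j\}=0$.
Put $K_0=\CC(\hh)^W$.

\begin{mtheorem}{\bf Theorem.}\label{main-Poisson}
Let $X$ be as in \xref{main}, and let $K$ be a field extension of $K_0$ linearly
disjoint from $\CC(\hh)$. Then $\cX_K=\cX\times_{\hh/W}\Spec K$ has no rational
Darboux coordinates.
\end{mtheorem}

The restriction on $W$ is the best possible.

\begin{mtheorem}{\bf Corollary.}\label{corollary}
For a Weyl group $W$ the following conditions are equivalent:
\begin{enumerate}
\item
all irreducible factors of $W$ have type $A$,
\item
$W$ is the group of a conical symplectic singularity whose universal quantization
is Weyl,
\item
$W$ is the group of a conical symplectic singularity whose universal quantization
is stably Weyl.
\end{enumerate}
\end{mtheorem}

The hypothesis of Theorem \ref{main} holds as soon as $X$ has a transversal Du Val
singularity of type $D$ or $E$, whether $X$ is a quiver variety, a Coulomb branch or a
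cover of a nilpotent orbit closure. No symplectic resolution is required.
For example, let $X=V/G$, where the finite group $G\subset\mathrm{Sp}(V)$ has a non-cyclic
subgroup fixing a subspace of codimension two. Then the conjecture fails for the
$W$-invariants in the spherical symplectic reflection algebra with indeterminate
parameters, since this algebra is $\cA$ \cite{Lo}.
We do not classify the singularities with $W$ of type $A$ for which $\cA$ is Weyl.
Already for $W=1$ that question includes cases of the non-commutative Noether problem
(see \cite{Ti}).

Our obstruction is a class in $H^1(\ZZ/2\ZZ,\Pic)$ of the generic fiber of $\cX$.
For smooth projective varieties such groups are stable birational invariants
\cite{Ma}, \cite{BP}. For open varieties they are not. We prove that the class
given by a \emph{root} of $W$ nevertheless survives on every symplectic birational
model. The proof is an induction on transversal slices, made possible by the recent
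solution of Kaledin's conjecture \cite{XZG}.
The subdiagrams $B_2$, $G_2$, $D_4$ in \ref{lemma-root}, together with an anisotropic
quadratic form, are also used in \cite{GK26}.
The passage to Poisson fields builds on ideas of \cite{BK}, \cite{Pr} and \cite{Ti}.

\section{Preliminaries}

\begin{say}{\bf Symplectic singularities.}\label{sympl}
Gradings and filtrations are indexed by rational numbers with bounded denominators.
We normalize them so that the bracket of a conical singularity has degree $-1$.
Results over $\CC$ are applied over fields $K\supset\CC$ by the Lefschetz principle.

A normal variety has symplectic singularities if and only if it is rational Gorenstein
and its smooth locus is symplectic \cite[Theorem 6]{Na1}. It then has finitely many
symplectic leaves \cite{Ka}. On a conical symplectic singularity every Poisson derivation
is Hamiltonian (\cite{Lo}, see \cite[Lemma 2.9]{ES}). Taking homogeneous components, we get
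the same statement for the completion at the vertex.

Let $\omega$ be the symplectic form and let $y_1,\dots,y_{2n}$ be \'etale coordinates on a
resolution. Then $\omega^n=g\,dy_1\wedge\dots\wedge dy_{2n}$ with $g$ regular, and
\begin{equation}\label{Pfaffian}
g\cdot\Pf\bigl(\{y_i,y_j\}\bigr)=\pm\, n!\,.
\end{equation}

\begin{stheorem}{\bf Theorem (Kaledin's conjecture, \cite[\S 6]{XZG}).}\label{Kaledin}
The completion of a complex variety with symplectic singularities at a closed point is
isomorphic, with its symplectic form, to the completion of a conical symplectic
singularity at the vertex.
\end{stheorem}

We need an equivariant version over a non-closed field.

\begin{stheorem}{\bf Lemma.}\label{lemma-grading}
Let $Z$ be a $K$-variety of positive dimension with symplectic singularities and let
$o\in Z(K)$. Let $\theta$ be a $K$-automorphism of finite order of $\widehat\OOO_{Z,o}$
which multiplies the bracket by a constant. Then $\widehat\OOO_{Z,o}$ is the completion of a
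conical symplectic singularity over $K$ whose grading is preserved by $\theta$.
\end{stheorem}
\begin{proof}
The automorphisms which multiply the bracket by a constant form a pro-algebraic $K$-group.
The kernel of its action on $\mm/\mm^2$ is pro-unipotent. Choose a Levi $K$-subgroup $H$
containing $\theta$ \cite{HM}. By Theorem \ref{Kaledin} and the conjugacy of Levi subgroups,
$H^0_{\bar K}$ has a rational cocharacter with positive weights on $\mm/\mm^2$ and with weight
$-1$ on the bracket. Its projection to the connected center of $H^0$ has the same two
properties, because it acts on each irreducible constituent of $\mm/\mm^2$ by the mean of the
old weights. Now average the projection over its finitely many conjugates under $\theta$ and
$\operatorname{Gal}(\bar K/K)$. The resulting graded ring has symplectic singularities by the
criterion above.
\end{proof}
\end{say}

\begin{say}{\bf Universal deformations.}\label{universal}
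Let $Y\to X$ be a $\QQ$-factorial terminalization. Then $\hh=H^2(Y^{\reg},\CC)$, and linear
functions on $\hh$ have degree $1$. Let $\cY\to\hh$ be the universal graded Poisson deformation
of $Y$ and put $\cX'=\cX\times_{\hh/W}\hh$. A superscript $\circ$ denotes the locus where a family
is smooth over its base. We use the following known facts.
\begin{enumerate}
\item[(a)]
Every graded Poisson deformation of $X$ over a finitely generated positively graded base is
induced from $\cX$ by a unique graded morphism to $\hh/W$
(\cite{Na2}, \cite[Proposition 2.12]{Lo}).
\item[(b)]
There is a projective morphism $\cY\to\cX'$ which is birational and crepant on each fiber.
It is an isomorphism over $\cX'^\circ$ and over a dense open subset of $\hh$.
In particular, the general fiber of $\cX$ is terminal \cite{Na2}.
\item[(c)]
The family $\cY^\circ\to\hh$ is topologically trivial, and the class of the symplectic form
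of the fiber over $\lambda$ equals $\lambda$. See \cite[\S 2 and Remark 10]{Na3}.
(For singular $Y$ the family $\cY\to\hh$ is analytically locally trivial, so Thom's isotopy
lemma replaces Ehresmann's theorem.)
\item[(d)]
The restriction $\Pic(\cY^\circ)\to\Pic(Y^{\reg})$ is bijective \cite[\S 5.1]{LMM}.
This rests on the vanishing of $H^i(Y^{\reg},\OOO)$ for $i=1,2$.
\end{enumerate}
For $w\in W$ and general $\lambda$ the fibers of $\cX'$ over $\lambda$ and $w\lambda$ are the
same symplectic variety. By (c) this gives a linear automorphism of $\hh$ which is independent of
$\lambda$ and takes $\lambda$ to $w\lambda$. Hence \emph{the monodromy of $\cX^\circ\to\hh/W$
on $H^2$ is, modulo torsion, the given action of $W$.}
\end{say}

\begin{say}{\bf The Weyl group.}
The fiber of $Y\to X$ over a point of a leaf of codimension two is a Dynkin tree of rational
curves, and it lies in $Y^{\reg}$. The exceptional prime divisors $E_j\subset Y$ correspond to the
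monodromy orbits of these curves. Let $\alpha_j\in H^2(Y^{\reg},\ZZ)$ be the class of $E_j$, and
let $C_j$ be a connected component of the union of the curves in the corresponding orbit.
By \cite{Na2}, $W$ is the product of the Weyl groups of the folded Dynkin diagrams. In other words, its
Cartan matrix is $(-\alpha_i\cdot C_j)$ and its simple reflections are
$\beta\mapsto\beta+(\beta\cdot C_j)\alpha_j$.

\emph{From now on $W$ has a factor which is not of type $A$.}

\begin{stheorem}{\bf Lemma.}\label{lemma-root}
There are an involution $w\in W$, an exceptional divisor $E$ with class $\alpha$, and a
complete curve $C\subset Y^{\reg}$ such that
\[
w\alpha=-\alpha,\qquad \alpha\cdot C=1,\qquad
(w\beta)\cdot C=-\beta\cdot C\quad\text{for all $\beta\in\hh$}.
\]
\end{stheorem}
\begin{proof}
The Dynkin diagram of $W$ has a subdiagram $J$ of type $B_2$, $G_2$ or $D_4$.
The longest element $w$ of $W_J$ acts by $-1$ on the roots and coroots of $J$.
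The Cartan matrix of $J$ has an entry $-\alpha_i\cdot C_j=-1$. Take $E=E_i$ and $C=C_j$.
\end{proof}
\end{say}

\begin{say}{\bf Hermitian lines.}
Let $\delta$ be a function on a scheme $U$, and let $U[\eps]$ be the double cover $\eps^2=\delta$.
Its involution is denoted by a bar. A \textit{hermitian line} on $U$ is a line bundle $L$ on
$U[\eps]$ with a perfect hermitian form $h$. We write $h(l)=h(l,l)\in\OOO_U$. Thus
$h(al)=a\bar a\,h(l)$, and $h(l)$ is a unit wherever $l$ generates $L$.
Our hermitian lines come from the following lemma.

\begin{stheorem}{\bf Lemma.}\label{lemma-L}
There is a graded line bundle $L$ on $\cX'^\circ$ which has class $\alpha$ on the general fiber, is
trivial on $X^{\reg}$, and carries a perfect form $h:L\otimes w^*L\to\OOO$ of degree $0$,
hermitian with respect to $w$.
\end{stheorem}
\begin{proof}
By (b) the complement of $\cX'^\circ$ in $\cY^\circ$ has codimension at least two. So
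$\Pic(\cX'^\circ)=\Pic(Y^{\reg})$ by (d). Let $L$ correspond to $\OOO(E)$. Since $w$ fixes
$X^{\reg}$ pointwise, $L\otimes w^*L$ is trivial on $X^{\reg}$. Hence it corresponds to a divisor
$\sum a_jE_j$. Its class in $\hh$ is $\alpha+w\alpha=0$, so all $a_j$ vanish.
Let $h$ be a trivialization of $L\otimes w^*L$. All units on $\cX'^\circ$ are constant. Therefore $h$
is either hermitian or skew-hermitian, and it is homogeneous for any grading of $L$. It is not
skew-hermitian because $w$ has fixed points. A shift of the grading makes its degree zero.
\end{proof}
\end{say}

\section{Proof of Theorem \xref{main-Poisson}}
We will restrict $\cX'$ to a $w$-stable plane in $\hh$. To run an induction we first list the
properties of the resulting family.

\begin{say}{\bf Marked cones.}\label{cones}
Let $K\supset\CC$ be a field. Give the variables $s$, $\eps$ and $\delta=\eps^2$ the degrees $1$, $1$
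and $2$. A \textit{marked cone} over $K$ is a triple $(A,L,e)$ with the following properties.
\begin{itemize}
\item
$A$ is a finitely generated, positively graded, flat Poisson algebra over $K[s,\delta]$, and
$Z=\Spec A/(s,\delta)$ is a conical symplectic singularity, possibly a point.
\item
The locus $U\subset\Spec A$ which is smooth over $K[s,\delta]$ has complement of codimension at
least $3$.
\item
$L$ is a graded hermitian line on $U$ whose form $h$ has degree $0$, and $e$ is a generator of its
restriction to $Z^{\reg}=\{s=\eps=0\}$.
\end{itemize}
By the grading and \cite{El}, all fibers of $\Spec A$ over $K[s,\delta]$ are integral with symplectic
singularities. So $A[\eps]$ is normal and Cohen--Macaulay, and $M=\Gamma(U[\eps],L)$ is a finitely
generated graded module of rank one. The unit $h(e)$ is constant, so $e$ has degree $0$.
An \textit{automorphism} of the marked cone is a graded Poisson automorphism of $A$ over
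$K[s,\delta]$ with a compatible graded $K[\eps]$-linear automorphism of $M$ preserving $h$ and $e$.

Fix $\delta_0\in K^*$ and put $V=\Spec A/(s-1,\delta-\delta_0)$. Here is the main step of the proof.

\begin{stheorem}{\bf Proposition.}\label{even}
Assume that $V$ is terminal. Let $V'$ be a smooth symplectic $K$-variety with $K(V')=K(V)$ as
Poisson fields. Let $D\subset V'$ be a prime divisor such that $\delta_0$ is not a square in $K(D)$.
Then $\ord_Dh(l)$ is even for every non-zero rational section $l$ of $L$ on $V[\eps]$.
\end{stheorem}

The parity does not depend on $l$, since norms have even order along $D$.
The proposition is proved in \ref{proof-even}.
\end{say}

\begin{say}{\bf Test points.}\label{test}
Assume that $\delta_0$ is not a square in $K$. Let $z$ be a finite set of variables and put
\[
B=K[[u,z]]((\tau)),\qquad B_\infty=\bigcup_n B[\tau^{1/n}].
\]
Let $v$ be the $\tau$-adic valuation, and let $\sigma$ be the automorphism of $B_\infty$ over $B$ with
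$\sigma(\tau^a)=\exp(2\pi ia)\tau^a$. We consider brackets on $B_\infty$ of the form
\begin{equation}\label{bracket}
\{f,g\}=\tau^{-1}(\partial_uf\cdot\chi g-\chi f\cdot\partial_ug)+\varpi(f,g).
\end{equation}
Here $\chi$ and $\varpi$ are a vector field and a bivector field in the variables $z$, with coefficients
in $K[[u,z,\tau]]$. In particular $\tau$ commutes with everything.

Let $\gamma$ be an automorphism of finite order of $(A,L,e)$. A \textit{test point} is a homomorphism of
$K$-algebras $x:A\to B_\infty$ which preserves brackets, takes the generic point of $\Spec B_\infty$
into $U$, and satisfies
\[
x(s)=1,\qquad x(\delta)=\delta_0,\qquad \sigma x=x\gamma .
\]
On the hermitian line $x^*L$ over $\Frac B_\infty$ we let $\sigma$ act by
$l\otimes b\mapsto\gamma l\otimes\sigma b$. By Galois descent the invariants form a hermitian line over
$\Frac B$. The \textit{parity} of $x$ is the parity of $v(h(l))$ for a non-zero invariant vector $l$.
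It is well defined because $\delta_0$ is not a square in $K'=\Frac K[[u,z]]$.

Taylor expansion $f(u,z)\mapsto f(u+u',z+z')$ embeds $B_\infty$ into the analogous ring over $K'$.
It preserves $v$, $\sigma$, partial derivatives, the shape of \eqref{bracket} and parity, and it takes
non-zero elements to units. We call this operation \textit{recentering}.

We say that $x$ is \textit{bounded} if $v\ge0$ on $x(A)$. A \textit{companion} of $x$ is an element
$c\in B_\infty$ such that
\[
v(c)\ge 0,\qquad v(\partial_uc)=0,\qquad \{c,x(A)\}=0 .
\]

\begin{stheorem}{\bf Lemma.}\label{lemma-bounded}
A bounded test point with a companion is even.
\end{stheorem}
\begin{proof}
The kernel of $K[V]\to B_\infty$ is a Poisson prime ideal which lies in the symplectic locus of $V$.
So it is zero, and $K(V)\subset\Frac B_\infty$. For $f\in K(V)$ the equation $\{c,f\}=0$ gives
\[
v\Bigl(\chi f-\frac{\chi c}{\partial_uc}\,\partial_uf\Bigr)\ge v(f)+1 .
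\]
Substituting this into \eqref{bracket} we obtain
\begin{equation}\label{log}
v(\{f,g\})\ge v(f)+v(g)\qquad\text{for all } f,g\in K(V).
\end{equation}
Since $x$ is bounded, $v$ has a center on a resolution of $V$. Suppose that $v$ is non-trivial on $K(V)$.
Choose \'etale coordinates $y_i$ at the center with $v(y_1)>0$. By \eqref{log} the Pfaffian in
\eqref{Pfaffian} has positive valuation, while $v(g)\ge0$. This is a contradiction.
Hence $v$ is trivial on $K(V)$.

An eigenvector $a\in K[V]$ of $\gamma$ has eigenvalue $\exp(2\pi i\,v(a))=1$. So $\gamma$ acts trivially
on $K[V]$, hence on $\gr K[V]=K[Z]$, hence on $A$. It then acts on $M$ by a unit of $A[\eps]$, that is, by a
constant. Since $\gamma e=e$, this constant is $1$. Thus a non-zero rational section $l$ of $L$ on
$V[\eps]$ is invariant, and $v(h(l))=0$.
\end{proof}
\end{say}

\begin{say}{\bf Passing to a slice.}\label{slice}
We now replace an unbounded test point by a test point of a smaller cone.

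\begin{stheorem}{\bf Lemma.}\label{lemma-slice}
Let $x$ be an unbounded test point. After recentering, there is a test point $x''$ of a marked cone
$(A',L',e')$ with an automorphism $\gamma'$ such that $\dim Z'<\dim Z$ and $x''$ has the parity of $x$.
A companion of $x$ is a companion of $x''$.
\end{stheorem}
\begin{proof}
\textit{Step 1: rescaling.}
Choose homogeneous generators $a_j$ of $A$. Recentering if necessary, we may assume that each non-zero
$x(a_j)$ is a unit. Put
\[
r=\max_j\frac{-v(x(a_j))}{\deg a_j}>0,\qquad x'(a)=\tau^{r\deg a}x(a)
\]
for homogeneous $a$. Then $x'$ maps $A$ to a local ring $K[[u,z,\tau^{1/n}]]$. The closed point goes to a
point $o\in Z(K)$ different from the vertex. So $x'$ extends to the completion $\widehat A$ at $o$.

Let $\theta=\gamma\cdot\exp(2\pi ir\deg)$, acting on $A[\eps]$ and on $M$. It has finite order, preserves
$h$ and $e$, and multiplies $s$, $\eps$ and the bracket by constants. We have
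\begin{equation}\label{scaled}
\sigma x'=x'\theta,\qquad \{x'a,x'b\}=\tau^r x'\{a,b\}.
\end{equation}
In particular $\theta$ fixes $o$. Extend $x'$ by $x'(\eps)=\tau^r\sqrt{\delta_0}$. The formula
$l\otimes b\mapsto l\otimes\tau^{-r\deg l}b$ defines a $\sigma$-equivariant isometry
$x^*L\simeq x'^*L$, where $\sigma$ acts on the target through $\theta$.

\textit{Step 2: a new grading of $\widehat A$.}
Call a derivation $\eta$ \textit{Euler} if
$\eta\{a,b\}=\{\eta a,b\}+\{a,\eta b\}-\{a,b\}$.
The grading of $A$ gives an Euler derivation $\xi$ of $\widehat A$. Lemma \ref{lemma-grading} gives a
$\theta$-invariant Euler derivation $\bar\eta$ of $\widehat\OOO_{Z,o}$, which comes from a positive grading.
On this ring $\bar\eta-\xi$ is a Poisson derivation, so it is Hamiltonian by \ref{sympl}.
Lift its Hamiltonian to $H\in\widehat A$, and let $\eta$ be the average of $\xi+\{H,\cdot\}$ over the powers of
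$\theta$. This is an Euler derivation which lifts $\bar\eta$ and satisfies $\eta s=s$, $\eta\delta=2\delta$.

Thus $\eta$ preserves the maximal ideal and has positive rational eigenvalues on the cotangent space.
Its generalized eigenspaces form a positively graded, $\theta$-stable Poisson algebra $A_1$ with completion
$\widehat A$. The first two conditions of \ref{cones} can be checked on the completion at the vertex, so they
hold for $A_1$. The smooth loci $U$ and $U_1$ have the same preimage $\widehat U$ in $\Spec\widehat A$.

\textit{Step 3: a new grading of $L$.}
Put $\eta\eps=\eps$. Local lifts of $\eta$ to the pull-back of $L$ form a torsor under the structure sheaf of
$\widehat U[\eps]$. We have $H^1(\widehat U[\eps],\OOO)=0$, because $\widehat A[\eps]$ is Cohen--Macaulay and
the complement has codimension at least $3$. So there is a global lift $\nabla$, which acts on the completion
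$\widehat M$. For some $g\in\widehat A$ we have
\[
\eta\, h(l,l')-h(\nabla l,l')-h(l,\nabla l')=g\,h(l,l').
\]
Replace $\nabla$ by $\nabla+g/2$ and average over $\theta$. Now $\nabla$ preserves $h$ and commutes with $\theta$.
Since $h(e)$ is constant, $\nabla e=0$.

After a finite extension of $K$, the module $\widehat M$ is the product of the generalized eigenspaces of $\nabla$.
It is torsion free of rank one, hence indecomposable. So all eigenvalues lie in one coset of $\QQ$.
The restriction map $\widehat M\to\widehat\OOO_{Z,o}\,e$ is non-zero and commutes with $\nabla$, so this coset is $\QQ$
itself. Therefore the generalized eigenspaces are defined over $K$ and form a finitely generated graded
$A_1[\eps]$-module with completion $\widehat M$. The form $h$ and the restriction map have degree $0$ on it.
We obtain a marked cone $(A_1,L_1,e_1)$ whose completion at the vertex is that of $(A,L,e)$ at $o$.
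The action of $\theta$ preserves the new gradings.

\textit{Step 4: splitting off the leaf.}
The leaves of $Z$ are finite in number, so they are stable under the original scaling action. As $o$ is not the
vertex, its leaf has dimension $2k>0$. Hence $A_1$ contains homogeneous eigenvectors $p_1,q_1$ of $\theta$ with
$\{p_1,q_1\}=1$. Their Hamiltonian derivations commute and have negative degree, so they are locally nilpotent.
It follows that $A_1$ is the polynomial ring in $p_1,q_1$ over their Poisson centralizer. Repeating this we get
\[
A_1=A'\otimes K[p_1,q_1,\dots,p_k,q_k].
\]
Here $A'$ is a graded $\theta$-stable Poisson subalgebra containing $s$ and $\delta$, and its bracket vanishes at
the vertex. We have $U_1=U'\times\Aff^{2k}$. Let $L'$ and $e'$ be the restrictions of $L_1$ and $e_1$ to the zero
section. Then $(A',L',e')$ is a marked cone. The scheme $U'[\eps]$ is smooth, so there is a unique isomorphism of
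$L_1$ with the pull-back of $L'$ which is the identity on the zero section. By uniqueness it respects $h$ and $\theta$.

\textit{Step 5: scaling back.}
Using the new degree, put
\[
x''(a)=\tau^{-r\deg a}x'(a)\quad (a\in A'),\qquad \gamma'=\theta\cdot\exp(-2\pi ir\deg).
\]
Then $\gamma'$ is an automorphism of finite order of $(A',L',e')$, and $x''$ is a test point by \eqref{scaled}.
Steps 1, 3 and 4 give $\sigma$-equivariant isometries
$x^*L\simeq x'^*L\simeq x'^*L'\simeq x''^*L'$. So the parity is unchanged.
Finally, a companion of $x$ commutes with $x'(A)$, hence with $x'(\widehat A)$ by continuity, hence with $x''(A')$.
\end{proof}

Induction on $\dim Z$, with Lemmas \ref{lemma-bounded} and \ref{lemma-slice}, gives the following.

\begin{stheorem}{\bf Corollary.}\label{companion}
Every test point with a companion is even.
\end{stheorem}
\end{say}

\begin{say}{\bf Proof of Proposition \ref{even}.}\label{proof-even}
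Suppose first that $\ord_D$ has a center on $V$. Choose a resolution of $V$ on which the preimage of the singular
locus is a divisor. Apply \eqref{Pfaffian} at the center of $\ord_D$ on this resolution. The ring $\OOO_{V',D}$ is closed
under the bracket, so it contains both factors. Hence $g$ is a unit at the center. Since $V$ is terminal, $g$ vanishes
over the singular locus. So the center on $V$ is a smooth point. For a generator $l$ of $L$ over this point we get
$\ord_Dh(l)=0$.

Now suppose that $\ord_D$ has no center on $V$. Choose \'etale coordinates $t,z$ on $V'$ at the generic point of
$D=\{t=0\}$. Extend the ground field to $\kappa=K(D)$ and expand functions at the tautological $\kappa$-point of $D$.
This embeds $K(V)$ into $\kappa[[z]]((t))$. Non-zero elements go to units, and $\ord_D$ becomes the order in $t$.
The bracket has the form $\partial_t\wedge\chi+\varpi$ with regular coefficients. The substitution
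\[
t=\tau(1+u)
\]
turns it into \eqref{bracket}. We obtain an unbounded test point $x$ over $\kappa$, with $\gamma=1$, whose parity is that of
$\ord_Dh(l)$.

Apply Lemma \ref{lemma-slice}; no recentering is needed. For homogeneous $a\in A$ the reduction of $x'(a)$ modulo
positive powers of $\tau$ has the form $(1+u)^{-r\deg a}\,a_0(z)$. So $x'$ takes the tangent vector $\partial_u$ at the closed
point to $-r\xi(o)$. This vector is non-zero, and it is tangent to the leaf through $o$. The functions $p_j,q_j$ of Step 4 are
coordinates on that leaf. Hence one of the elements $x'(p_j)$, $x'(q_j)$ has an invertible derivative in $u$.
It commutes with $x''(A')$ by \eqref{scaled}, so it is a companion of $x''$. By Corollary \ref{companion} the point $x''$ is even,
and so is $x$.\qed
\end{say}

\begin{say}{\bf End of the proof.}
Suppose that $\cX_K$ has rational Darboux coordinates. The field $K_1=K\otimes_{K_0}\CC(\hh)$ is Galois over $K$ with group $W$.
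Replace $K$ by $K_1^w$, where $w$ is the involution of Lemma \ref{lemma-root}, and write $K_1=K(\sqrt{\delta_0})$.
The tautological point of $\hh(K_1)$ equals $\lambda_++\sqrt{\delta_0}\,\lambda_-$, where $\lambda_\pm\in\hh(K)$ and
$w\lambda_\pm=\pm\lambda_\pm$. Consider the map
\[
\Spec K[s,\eps]\longrightarrow\hh,\qquad (s,\eps)\longmapsto s\lambda_++\eps\lambda_- .
\]
It induces a map $\Spec K[s,\delta]\to\hh/W$. Pull back $\cX$ and the bundle of Lemma \ref{lemma-L}.
By \ref{universal}(b) the general fiber is terminal, and all fibers are normal. So we get a marked cone, and
$V=\cX_K$ is terminal.

Apply Proposition \ref{even} to $V'=\Aff^{2n}_K$. An irreducible polynomial over $K$ which splits over $K_1$ is a norm up to a
constant. Every other irreducible polynomial occurs in $h(l)$ with an even exponent. So $h(l)$ is a norm up to a constant.
Rescaling $l$, we may assume that $h(l)\in K^*$. Then the divisor $\Delta$ of $l$ on $V^{\reg}_{K_1}$ satisfies
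$\Delta+\bar\Delta=0$. Hence $\Delta=\Delta_1-\bar\Delta_1$ for some divisor $\Delta_1$.

Let $\beta$ be the class of $\Delta_1$ in
$H^2_{\text{\'et}}(V^{\reg}_{\bar K},\ZZ_2)=H^2(Y^{\reg},\ZZ_2)$.
By \ref{universal} we have $\alpha=\beta-w\beta$ modulo torsion. Lemma \ref{lemma-root} now gives
\[
1=\alpha\cdot C=2\,\beta\cdot C\in2\ZZ_2 .
\]
This contradiction proves Theorem \ref{main-Poisson}.\qed
\end{say}

\section{Proof of Theorem \xref{main}}
The algebra $\cA\otimes\mathbf A_m(\CC)$ is the universal quantization of $X\times\Aff^{2m}$, which has the same group $W$.
So it suffices to show that $\cA$ is not Weyl. Assume that it is. We will find rational Darboux coordinates on the center of
$\cA$ modulo $p$, and then return to characteristic zero.

\begin{say}{\bf Reduction modulo $p$.}\label{reduction}
Put $R=\CC[\hh]^W=\CC[y_1,\dots,y_l]$ with $y_i$ homogeneous, $A=\CC[\cX]$, and $2n=\dim X$.
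The algebra $\cA\otimes_RK_0$ is a filtered quantization of $X_{K_0}$, whose rational Casimir functions are constant.
Taking symbols, we see that the center of $\Frac\cA$ is $K_0$. So $\Frac\cA$ is generated over $K_0$ by elements
$P_1,\dots,P_N,Q_1,\dots,Q_N$ satisfying the Weyl relations. Its Gelfand--Kirillov transcendence degree over $K_0$ equals $2N$
\cite{GK} and is at most $\dim X$. Thus $N\le n$.

Choose a finitely generated subring $\Lambda\subset\CC$, smooth over $\ZZ$ and containing $1/|W|$, over which all our objects are
defined. We will enlarge it finitely many times. We may assume that $\gr\cA_\Lambda=A_\Lambda$, and that $A_\Lambda$ and $\Lambda[\hh]$
are free over $R_\Lambda$. Let $k=\bar{\mathbb F}_p$ be an algebraic closure of the residue field at a closed point of $\Spec\Lambda$.
We may also assume that, for all such points, the geometric fibers of $\cX_k\to\Spec R_k$ are integral, normal and Cohen--Macaulay
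with symplectic smooth loci, and that $\cX_k\setminus\cX_k^\circ$ has codimension at least $3$.

Lift $\Lambda\to k$ to the ring $\tilde k$ of Witt vectors of length two. The elements of $\cA_{\tilde k}$ which are non-zero modulo $p$
form an Ore set. The localization is a flat lift of $D_k=\Frac\cA_k$. The Weyl relations, and the expressions for the generators of
$\cA$ through $P_i,Q_i$, follow from finitely many Ore identities. After enlarging $\Lambda$ they hold in all these lifts.
Therefore $D_k$ has dimension $p^{2N}$ over its center
\[
F=K_k(P_1^p,\dots,Q_N^p),\qquad\text{where } K_k=\Frac R_k .
\]
The formula $\{a,b\}=-[\tilde a,\tilde b]/p$, where tildes denote lifts, defines a $K_k$-linear Poisson bracket on $F$.
It preserves the center $\cZ$ of $\cA_k$. The elements $P_i^p,Q_i^p$ satisfy the Darboux relations \cite[\S 5.2]{BK}.
\end{say}

\begin{say}{\bf The center.}
Let $\phi:R_\Lambda\to R_k$ be reduction followed by the $p$-th power map. From now on we view $R_k$ as a $\Lambda$-algebra through
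$\phi$. The ring
\[
A^\flat=R_k[A_k^p]\simeq A_\Lambda\otimes_{R_\Lambda,\phi}R_k
\]
is a normal Cohen--Macaulay domain. It is the Poisson center of $A_k$, and $A_k$ has rank $p^{2n}$ over it.

\begin{stheorem}{\bf Lemma.}\label{lemma-center}
We have $N=n$ and $\gr\cZ=A^\flat$.
\end{stheorem}
\begin{proof}
Extend the degree function to $D_k$. Then $\gr D_k$ is obtained from $A_k$ by inverting all non-zero homogeneous elements, and
$\gr F$ consists of Casimirs. So
\[
p^{2N}=[D_k:F]\ge[\gr D_k:\gr F]\ge p^{2n}\ge p^{2N}.
\]
Hence $N=n$, and every homogeneous Casimir of $\gr D_k$ is the symbol of an element of $F$.

Let $g\in\gr D_k$ be homogeneous with $\{g,A_k\}\subset A_k$. Then its relative differential is regular on $\cX_k^\circ$.
Locally on $\cX^\circ_k$, the monomials in relative \'etale coordinates with exponents less than $p$ form a basis of $\OOO$ over the
sheaf $\OOO^\flat$ of Casimirs. All coefficients of $g$ in this basis, except the constant term, must be regular.
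By depth, $H^1(\cX_k^\circ,\OOO^\flat)=0$. Therefore $g=g_1+g_2$ with $g_1\in A_k$ and $g_2\in\gr F$, both homogeneous of the degree
of $g$.

Now take a non-zero homogeneous $f\in A^\flat$. Choose $a\in\cA_k$ and $c\in F$ with symbol $f$. If $a\ne c$, let $g$ be the symbol of
$a-c$. Since $[a-c,\cA_k]\subset\cA_k$, we have $\{g,A_k\}\subset A_k$. Correcting $a$ and $c$ by lifts of $g_1$ and $g_2$ lowers
$\deg(a-c)$. We repeat this. Once the degree is negative we have $g_1=0$, and $a$ no longer changes. For $b\in\cA_k$ the element
$[a,b]=[a-c,b]$ then has arbitrarily low degree, so it is zero. Thus $a\in\cZ$.
\end{proof}

In particular $\cZ$ is normal, $\cA_k$ is a finite $\cZ$-module, and $F=\Frac\cZ$.

\begin{stheorem}{\bf Lemma.}\label{lemma-bracket}
For homogeneous $f\in A_k$ one can choose $z_f\in\cZ$ with symbol $f^p$ so that $\{z_f,z_g\}$ has degree at most
$p(\deg f+\deg g-1)$ and its component in that degree is $\{f,g\}^p$.
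\end{stheorem}
\begin{proof}
Write $\xi_f=\{f,\cdot\}$, and let $a_f\in\cA_k$ have symbol $f$. The derivation $\ad(a_f^p)=(\ad a_f)^p$ has degree at most
$p(\deg f-1)$, with leading part $\xi_f^p$. Subtracting central elements by means of Lemma \ref{lemma-center}, we can write
\[
a_f^p=z_f+b_f,\qquad z_f\in\cZ,\qquad \deg b_f\le p(\deg f-1)+1 .
\]
The component $f'$ of $b_f$ in the last degree satisfies $\xi_{f'}=\xi_f^p$.

Lift $a_f$ and $b_f$ to $\cA_{\tilde k}$ without raising degrees. The derivation
$\partial=p^{-1}\ad(\tilde a_f^p-\tilde b_f)$ of $\cA_k$ has degree at most $p\deg f-1$, with leading part $f^{p-1}\xi_f$. We have
\[
-\{z_f,z_g\}=\partial(a_g^p-b_g)=(\ad a_g)^{p-1}(\partial a_g)-\partial b_g .
\]
Both terms satisfy the required bound on the degree. The component in that degree equals
\[
-\xi_g^{p-1}(f^{p-1}\xi_gf)+f^{p-1}\xi_g^pf .
\]
By Hochschild's identity this is $(\xi_gf)^p=-\{f,g\}^p$.
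\end{proof}

\begin{stheorem}{\bf Lemma.}\label{lemma-psi}
If $\Lambda$ is large enough, then for every $k$ there is a homomorphism of $\Lambda$-algebras $\psi:R_\Lambda\to R_k$ such that
\begin{enumerate}
\item
$\cZ\simeq A_\Lambda\otimes_{R_\Lambda,\psi}R_k$ as Poisson $R_k$-algebras,
\item
$\psi(y_i)$ has leading term $y_i^p$,
\item
$\Lambda[\hh]\otimes_{R_\Lambda,\psi}K_k$ is a field.
\end{enumerate}
\end{stheorem}
\begin{proof}
Choose homogeneous $f_1,\dots,f_m\in A_\Lambda$ which generate $\Lambda[X]$, and a monic Gr\"obner basis of their relations in
$\Lambda[X]$ for an order refining the degree. A filtered Poisson deformation of $X$ with chosen lifts of the generators is given by
finitely many coefficients. These are the coefficients of the lower standard monomials in the relations and in the brackets of the
generators. They are subject to finitely many homogeneous equations, which express Buchberger's criterion and the Poisson axioms.
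So they are parametrized by a finitely generated positively graded $\Lambda$-algebra $T$, which carries a tautological graded
deformation.

By \ref{universal}(a), after enlarging $\Lambda$ this deformation is induced from $\cX_\Lambda$ by a graded map $\mu:R_\Lambda\to T$.
The family $\cX_\Lambda$ with the elements $f_j$ gives a graded map $\nu:T\to R_\Lambda$. By uniqueness, $\nu\mu=\mathrm{id}$.

By Lemma \ref{lemma-center} the standard monomials in the $z_{f_j}$ form a filtered basis of $\cZ$ over $R_k$. Expand the relations and
the brackets in this basis. By Lemmas \ref{lemma-center} and \ref{lemma-bracket} the coefficients define a map $\nu':T\to R_k$. For
homogeneous $c\in T$, the element $\nu'(c)$ has degree at most $p\deg c$, and its component in that degree is $\phi(\nu(c))$.
So $\psi=\nu'\mu$ satisfies (1) and (2).

Filter $\Lambda[\hh]\otimes_{R_\Lambda,\psi}R_k$, giving $\hh^*$ degree $p$. The associated graded ring is
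$\Lambda[\hh]\otimes_{R_\Lambda,\phi}R_k$. It is a domain, because a separable extension is linearly disjoint from a purely inseparable
one. This gives (3).
\end{proof}
\end{say}

\begin{say}{\bf Return to characteristic zero.}
Let $V_k=\Spec(\cZ\otimes_{R_k}K_k)$. By Lemma \ref{lemma-psi} it is the fiber of $\cX_\Lambda$ over the $K_k$-point $\psi$.
It is embedded into $\Aff^m$ by the $z_{f_j}$. Below, ``bounded'' means bounded independently of the closed point of $\Spec\Lambda$.
The equations of $V_k$, the brackets of the coordinates and the isomorphism in \ref{lemma-psi}(1) all come from $T$, so they have bounded
degree.

We claim that the Darboux coordinates $P_i^p,Q_i^p$ also have bounded degree. Let $P=ab^{-1}$ be one of the Weyl generators, with
$a,b\in\cA_\Lambda$ fixed. Taking reduced norms in $D_k$ gives
\[
(P^p)^{p^{n-1}}=\Nrd(a)/\Nrd(b).
\]
The element $\Nrd(a)$ is integral over $\cZ$, so it lies in $\cZ$. By Wedderburn's factorization theorem it is a product of $p^n$
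conjugates of $a$, so its degree is $p^n\deg a$. Since $\deg z_{f_j}=p\deg f_j$, it is a polynomial in the $z_{f_j}$ of degree at most
$c\,p^{n-1}$ with $c$ bounded. The same holds for $b$. Hence the polar divisor of $P^p$ on the normalization of the projective closure of
$V_k$ has degree at most $c\deg V_k$. So the graph of $P^p$ has bounded degree, and so has the graph of the birational map
$V_k\dashrightarrow\Aff^{2n}$ given by the $P_i^p,Q_i^p$. By the uniform bounds of elimination theory \cite{DS}, this map and its inverse are
given by fractions of bounded degree.

Choose an ultrafilter on the set of closed points of $\Spec\Lambda$ which contains all non-empty open sets. Let $k^*\subset K$ be the
ultraproducts of the fields $k\subset K_k$. The field $k^*$ is algebraically closed, of characteristic zero and of the cardinality of the
continuum. So the embedding $\Lambda\to k^*$ given by the maps $\phi$ extends to an isomorphism $\CC\simeq k^*$.
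The maps $\psi$ define a homomorphism $R\to K$, which is injective by \ref{lemma-psi}(2). By \ref{lemma-psi}(3) the field $K$ is linearly
disjoint from $\CC(\hh)$ over $K_0$. Since all degrees are bounded, our birational maps give rational Darboux coordinates on $\cX_K$.
This contradicts Theorem \ref{main-Poisson} and proves Theorem \ref{main}.\qed
\end{say}

\begin{proof}[Proof of Corollary \xref{corollary}]
The implication (2) $\Rightarrow$ (3) is trivial, and (3) $\Rightarrow$ (1) is Theorem \ref{main}.
For (1) $\Rightarrow$ (2), taking products reduces us to $W=S_n$. Let $X$ be the surface $xy=z^n$ and put
$f(z)=z^n+c_2z^{n-2}+\dots+c_n$. The algebra over $\CC[c_2,\dots,c_n]$ with relations
\[
[z,x]=x,\qquad [z,y]=-y,\qquad xy=f(z),\qquad yx=f(z+1)
\]
quantizes the universal Poisson deformation of $X$. So it is $\cA$ by \cite[Theorem 1.1]{ACET}.
Its skew field is generated over $\CC(c_2,\dots,c_n)$ by $x^{-1}z$ and $x$, and $[x^{-1}z,x]=1$.
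\end{proof}

\end{document}
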